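# Weak separation implies finite type for all but countably many scalings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandt and Barnsley proved that a self-similar set with equal contraction ratios and finite overlap type is a graph-directed attractor with the open set condition. They expected the weak separation condition (WSC) to suffice. We prove that it does, for arbitrary translations, unless the linear parts are exceptional. The ratios may be unequal and incommensurable, and the rotations may generate an infinite group. In any family of linear parts $\rho Q_1,\dots,\rho Q_m$, at most countably many $\rho$ are exceptional. On the line with commensurable ratios, only algebraic ratios with a Galois conjugate on the unit circle can be exceptional. For the same systems we answer a question of Lau and Ngai: the WSC is equivalent to the generalized finite type condition.

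## 1. Introduction

Let $F=\{f_1,\dots,f_m\}$ be a system of similitudes of $\mathbb R^d$,
$$f_i(x)=L_ix+t_i,\qquad L_i=r_iO_i,\quad 0<r_i<1,\quad O_i\in O(d).$$
Let $A$ be its attractor, $s=\dim_H A$ and $\tau=\min r_i$. A similitude $g$ has linear part $L_g=r_gO_g$. For a word $u=u_1\cdots u_n$, the map $f_u=f_{u_1}\cdots f_{u_n}$ has linear part $L_u$ and ratio $r_u$. Let $S$ be the monoid of all maps $f_u$, including $\mathrm{id}$, and put
$$\mathcal E=\{f^{-1}g: f,g\in S\}.$$
For $0<\alpha<1$, let $\Lambda_\alpha$ be the set of words of ratio at most $\alpha$ whose proper prefixes all have ratio greater than $\alpha$.

As in [BB], $F$ satisfies the **WSC** if $\mathrm{id}$ is an isolated point of $\mathcal E$. The other usual definitions agree with this one when $A$ is not contained in a hyperplane [Ze].

$F$ satisfies the **generalized finite type condition (GFTC)** if there is a nonempty bounded open set $V$, with $f_i(V)\subset V$ for all $i$, such that
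$$\mathcal E(V)=\{f_u^{-1}f_v:\ u,v\in\Lambda_\alpha\text{ for some }\alpha,\ f_u(V)\cap f_v(V)\ne\emptyset\}$$
is finite. This is the condition of [NW, LN] in the form used in [DLN, HHR, HP].

The set of **overlap maps** is
$$Z=\{h\in\mathcal E:\ hS\cap S\neq\emptyset,\ \ \tau<r_h<1/\tau\}.$$
For $h=f_u^{-1}f_v$, the condition $hS\cap S\ne\emptyset$ says that $f_{uu'}=f_{vv'}$ for some words $u',v'$. Appending a common suffix makes $u',v'$ as long as we wish. We say that $F$ has **finite overlap type** if $Z$ is finite. For equal ratios and under the WSC, this is the definition in [BB] (see the remark after Lemma 7).

A **graph-directed representation** of $A$ is a finite system of equations
$$B_k=\bigcup_{i\in I_k}f_i(B_{j(k,i)}),\qquad k=1,\dots,n,$$
where $I_k\subset\{1,\dots,m\}$, the $B_k\subset A$ are nonempty compact sets, and $B_1=A$. It satisfies the **open set condition (OSC)** if there are nonempty bounded open sets $U_k$ such that, for each $k$, the sets $f_i(U_{j(k,i)})$, $i\in I_k$, are disjoint subsets of $U_k$. It satisfies the **strong OSC** if moreover $U_k\cap B_k\ne\emptyset$ for all $k$.

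### Previous results

Bandt and Barnsley [BB, Theorem 1] constructed a graph-directed representation with the OSC when all ratios are equal and $F$ has finite overlap type. Their proof also uses the WSC, which they treat as included in that hypothesis. They expected the WSC to imply finite overlap type.

Lau and Ngai [LN] proved that the GFTC implies the WSC and yields a dimension formula through a graph-directed system. They asked whether the WSC implies the GFTC. The positive answers known to me all prescribe the attractor:

- Feng [Fe] treated $A=[0,1]$ with equal positive linear parts.
- Hare, Hare and Rutar [HHR] treated $A=[0,1]$ in general.
- Hare and Prandi [HP] treated the case where $A$ is a cube preserved by the $O_i$.

In these results $V$ is the interior of the convex hull of $A$. Hare [Ha] showed that this choice of $V$ can fail for Cantor sets, already with ratio $1/7$.

On the algebraic side, Mercat [Me] proved that the relations among finitely many maps $x\mapsto\beta x+t_i$ of $\mathbb C$ are recognized by a finite automaton, unless $\beta$ is algebraic with a conjugate of modulus one. For such $\beta$ he showed that this can fail.

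### New results

For an algebraic number $\lambda$, let $\mathrm M(\lambda)$ be the Mahler measure of its primitive integer minimal polynomial. Let $c(\lambda)$ be the number of roots of that polynomial on the unit circle. Consider two conditions.

**(T)** Write $\mathbb R^d=\mathbb F^e$ with $\mathbb F=\mathbb R$ or $\mathbb C$. There are a subfield $K\subset\mathbb F$, a number $\rho\in\mathbb F$ transcendental over $K$, integers $n_i\ge1$ and matrices $Q_i\in GL_e(K)$ such that $L_i=\rho^{n_i}Q_i$ for all $i$.

**(D)** The $L_i$ generate a discrete subgroup of $GL_d(\mathbb R)$, and every algebraic eigenvalue $\lambda$ of $L_1$ satisfies $\mathrm M(\lambda)>r_1^{-2s\,c(\lambda)}$.

The inequality in (D) is automatic when $c(\lambda)=0$, because $\mathrm M(\lambda)=\mathrm M(1/\lambda)\ge 1/r_1$.

**Theorem 1.** *Suppose that $F$ satisfies the WSC and one of* (T), (D). *Then $F$ has finite overlap type and satisfies the GFTC, and $A$ has a graph-directed representation with the strong OSC.*

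**Corollary 2.** *In each of the following cases, and for every choice of translations, the WSC implies the conclusions of Theorem 1.*

1. *$L_i=\rho Q_i$, where $Q_1,\dots,Q_m$ are arbitrary given similarity matrices and $\rho$ lies outside a countable set depending only on them. In particular this covers the equal-ratio setting of* [BB], *with any given orthogonal parts, for all but countably many ratios.*
2. *The $r_i$ are Laurent monomials in positive numbers that are algebraically independent over the field generated by the entries of the $O_i$.*
3. *The $O_i$ generate a finite group (automatic if $d=1$), the $r_i$ are integer powers of one number $r\in(0,1)$, and $r$ is not an algebraic number with a conjugate on the unit circle. This includes every $r$ that is transcendental, rational, quadratic or of odd degree.*
4. *The $O_i$ generate a finite group, and all $r_i$ equal one algebraic number of absolute multiplicative height greater than $m^2$. For given $m$, this leaves only finitely many ratios of each degree.*

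One ingredient is the following extension of the Bandt–Barnsley theorem to arbitrary ratios. It needs no arithmetic hypothesis.

**Theorem 3.** *A system $F$ satisfies the GFTC if and only if it satisfies the WSC and $Z$ is finite. In that case $A$ has a graph-directed representation with the strong OSC. It uses at most $2^{\#Z}$ sets $B_k$, which are pairwise distinct and each contain a similar copy of $A$.*

In dimension below one, the WSC is exactly the right hypothesis.

**Corollary 4.** *Suppose that* (T) *or* (D) *holds, $s<1$, and $A$ is not contained in a hyperplane. Then the following are equivalent: $\mathcal H^s(A)>0$; the WSC; the GFTC; the existence of a graph-directed representation of $A$ with the OSC.*

We do not settle the Lau–Ngai question for all linear parts. For instance, Theorem 1 does not cover systems on the line having both $1/2$ and $1/3$ among their ratios.

Under (T), the finiteness of $Z$ is not a purely algebraic fact, as it is in Mercat's setting. If $R$ is an irrational rotation, the commuting maps $\rho x$ and $\rho Rx$ put every $R^n$ into $Z$. Our proof uses the WSC twice: in a pumping argument that controls the ratios of overlap maps (Section 5), and in a Zariski closure argument that controls their orthogonal parts (Section 4).

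## 2. Preliminaries

A **move** is a transformation $T(h)=f_a^{-1}hf_b$, where $a,b$ are words of length at most one. Moves are affine bijections of the vector space of all affine maps $\mathbb R^d\to\mathbb R^d$. They send $\mathcal E$ into $\mathcal E$.

**Lemma 5.** *For every $h\in Z$ there is a chain $\mathrm{id}=h_0,h_1,\dots,h_n=h$ in $Z$ in which each $h_j$ is obtained from $h_{j-1}$ by a move.*

*Proof.* Write $h=f_u^{-1}f_v$ with $u,v$ not both empty. Delete the last letter of the word of smaller ratio, or of both words if the ratios are equal. The quotient of the new ratios still lies in $(\tau,1/\tau)$. The shortened words still have extensions defining the same map. So they define an element of $Z$, and we conclude by induction on $|u|+|v|$. ∎

**Lemma 6.** *Assume the WSC.*

(a) *Every $h\in Z$ is an isolated point of $\mathcal E$.*

(b) *For fixed $R>0$, the number of $g\in S$ with $\tau\alpha<r_g\le\alpha$ and $|g(0)-x|\le R\alpha$ is bounded uniformly in $\alpha>0$ and $x\in\mathbb R^d$.*

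(c) *For every $\sigma>s$ we have $\#\{f_u:u\in\Lambda_\alpha\}=O(\alpha^{-\sigma})$.*

*Proof.* (a) Take $g,g'\in S$ with $hg'=g$. The homeomorphism $k\mapsto g^{-1}kg'$ of the similarity group maps $\mathcal E$ into $\mathcal E$ and $h$ to $\mathrm{id}$.

(b) Put $\phi(y)=\alpha y+x$. The maps $\phi^{-1}g$ lie in a compact set of similitudes independent of $\alpha$ and $x$. Cover it by finitely many sets $C_j$ so small that $C_j^{-1}C_j\cap\mathcal E\subset\{\mathrm{id}\}$. Each $C_j$ contains at most one of the maps $\phi^{-1}g$.

(c) The box dimension of a self-similar set equals its Hausdorff dimension [Fa]. So $O(\alpha^{-\sigma})$ balls of radius $\alpha$ cover $A$. Each $f_u(0)$ with $u\in\Lambda_\alpha$ is within $O(\alpha)$ of $A$. Now apply (b). ∎

The next lemma uses Schief's maximal-neighbourhood argument [Sc], as does [BB].

**Lemma 7.** *Assume the WSC. There is a bounded open set $V$ that meets $A$, satisfies $f_i(V)\subset V$ for all $i$, and has the property*
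$$f(V)\cap g(V)\ne\emptyset\iff fS\cap gS\ne\emptyset\qquad(f,g\in S).\tag{1}$$

*Proof.* Take an open ball $\Omega\supset A$ centred at $0$ with $f_i(\Omega)\subset\Omega$ for all $i$. For $f\in S$ put
$$N(f)=\{g\in S:\ \tau r_f<r_g\le r_f,\ g(\Omega)\cap f(\Omega)\ne\emptyset\}.$$
By Lemma 6(b), some $\omega\in S$ maximizes $\#N(\omega)$. Since $fN(\omega)\subset N(f\omega)$, maximality gives $N(f\omega)=fN(\omega)$ for all $f\in S$. Define
$$V=\bigcup_{g\in S}g\omega(\Omega).$$

Only the implication "$\Rightarrow$" in (1) needs an argument. Suppose that $ff'\omega(\Omega)$ meets $gg'\omega(\Omega)$, where $f',g'\in S$. By symmetry assume $r_{gg'\omega}\le r_{ff'\omega}$. Write $gg'\omega$ as a word, and let $g_1$ be the map of its shortest prefix with ratio at most $r_{ff'\omega}$. Then $g_1(\Omega)\supset gg'\omega(\Omega)$, so
$$g_1\in N(ff'\omega)=ff'N(\omega)\subset fS.$$
Hence $gg'\omega\in fS\cap gS$. ∎

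*Remark.* Invariance of $V$ gives $A\subset\overline V$. Let $h=f^{-1}f'$ with $f,f'\in S$, and suppose that $A\cap h(A)$ contains a piece $g(A)$, $g\in S$. Then the open set $fg(V)$ meets $f'(A)$, hence $f'(V)$. By (1), $hS\cap S\neq\emptyset$. The converse is clear. So under the WSC our definition of overlap agrees with the geometric one in [BB].

## 3. Proof of Theorem 3

### The equivalence

If the WSC holds, the set $V$ of Lemma 7 satisfies $\mathcal E(V)\subset Z$. So the WSC and the finiteness of $Z$ imply the GFTC.

Conversely, suppose that the GFTC holds with an open set $V$. If $\mathrm{id}\ne f_{u_n}^{-1}f_{v_n}\to\mathrm{id}$, then also $\mathrm{id}\neq f_{u_n1}^{-1}f_{v_n1}\to\mathrm{id}$. For large $n$, both $u_n1$ and $v_n1$ lie in $\Lambda_\alpha$ with $\alpha=r_1\max(r_{u_n},r_{v_n})$, and the corresponding images of $V$ meet. Then $\mathcal E(V)$ is infinite, a contradiction. So the WSC holds.

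Now let $h=f_u^{-1}f_v\in Z$, and let $f_{uu'}=f_{vv'}$ with $u',v'$ long. Put $\alpha=\tau\min(r_u,r_v)$. Let $u\xi$ and $v\eta$ be the prefixes of $uu'$ and $vv'$ in $\Lambda_\alpha$. Then $r_\xi,r_\eta>\tau^3$, so $\xi$ and $\eta$ have bounded length. Both $f_{u\xi}(V)$ and $f_{v\eta}(V)$ contain $f_{uu'}(V)$. Hence $h\in f_\xi\,\mathcal E(V)f_\eta^{-1}$, and $Z$ is finite.

### The representation

Assume the WSC and that $Z$ is finite. Take $V$ from Lemma 7. As in [BB], we give each overlap to the lexicographically first piece, but we do so inside $S$.

For a word $u$, let $\Pi(u)$ be the set of words $u_1\cdots u_{l-1}b$ with $1\le l\le|u|$ and $b<u_l$. Put
$$J_u=\{g\in S:\ f_ugS\cap f_vS=\emptyset\text{ for all }v\in\Pi(u)\},$$
$$B_u=\overline{\bigcup_{g\in J_u}g(A)},\qquad U_u=\bigcup_{g\in J_u}g(V).$$
Then $J_uS\subset J_u$, and the empty word gives $J_\emptyset=S$ and $B_\emptyset=A$. For a letter $a$,
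$$J_{ua}=\{g\in S:\ f_ag\in J_u,\ \ f_agS\cap f_bS=\emptyset\text{ for all }b<a\}.\tag{2}$$
In particular, $J_{ua}$ depends only on the set $J_u$ and the letter $a$. The indices of our representation will be the distinct nonempty sets $J_u$.

*There are at most $2^{\#Z}$ indices.* Let $H_u=Z\cap\bigcup_{v\in\Pi(u)}f_u^{-1}f_vS$. It suffices to show that
$$J_u=\{g\in S:\ gS\cap hS=\emptyset\text{ for all }h\in H_u\}.$$
The inclusion "$\subset$" is clear. If $g\notin J_u$, then $f_ugg'=f_{vw}$ for some $g'\in S$, $v\in\Pi(u)$ and word $w$. We have $r_v>\tau r_u$ and $r_{vw}\le r_u$. Hence the shortest prefix $w'$ of $w$ with $r_{vw'}\le r_u$ satisfies $r_{vw'}>\tau r_u$. For $h=f_u^{-1}f_{vw'}$ we have $gg'\in hS$. So $h\in H_u$ and $gS\cap hS\ne\emptyset$.

*The equations.* We claim that
$$B_u=\bigcup_{a:\,J_{ua}\ne\emptyset}f_a(B_{ua}).$$
The inclusion "$\supset$" follows from (2). For the other, let $x\in g(A)$ with $g\in J_u$, and let $\varepsilon>0$. Choose $g_1\in gS\setminus\{\mathrm{id}\}$ such that $g_1(A)$ contains $x$ and has diameter less than $\varepsilon$. Let $a$ be the least letter with $g_1S\cap f_aS\ne\emptyset$, and choose $g_2\in S$ with $f_ag_2\in g_1S$. By (2) and the minimality of $a$, we have $g_2\in J_{ua}$. Since $f_ag_2(A)\subset g_1(A)$, the point $x$ is within $\varepsilon$ of $f_a(B_{ua})$. The right-hand side is closed, so the claim follows.

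*The strong OSC.* By (2), $f_a(U_{ua})\subset U_u$. If $b<a$, then (1) and (2) show that $f_a(U_{ua})$ is disjoint from $f_b(V)$, which contains $f_b(U_{ub})$. If $g\in J_u$, then $B_u\supset g(A)$ and $U_u\cap B_u\supset g(V\cap A)\ne\emptyset$.

*Distinctness.* We show that $J_u=\{g\in S:g(A)\subset B_u\}$. Let $g(A)\subset B_u$, and suppose that $f_ugg_1\in f_vS$ for some $g_1\in S$ and $v\in\Pi(u)$. The open set $gg_1(V)$ meets $g(A)\subset\overline{U_u}$. So it meets $g_2(V)$ for some $g_2\in J_u$. By (1), $gg_1S$ meets $g_2S$. Hence $f_ug_2S$ meets $f_vS$, contradicting $g_2\in J_u$. Thus $g\in J_u$. The other inclusion is clear. ∎

## 4. A finiteness criterion

An *algebraic set* is the common zero set of real polynomials on a finite-dimensional real vector space. We use the following standard facts [BCR, §2.8]. An algebraic set has finitely many irreducible components. A proper algebraic subset of an irreducible one has smaller dimension. An algebraic set of dimension zero is finite. The words "compact" and "isolated" refer to the Euclidean topology.

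**Proposition 8.** *If the WSC holds and $Z$ is contained in a compact algebraic set of affine maps, then $Z$ is finite.*

*Proof.* The Zariski closure $Y$ of $Z$ is compact. Suppose that $n=\dim Y\ge1$, and let $\mathcal W$ be the set of its $n$-dimensional irreducible components. For each $W\in\mathcal W$, the set $Z\cap W$ is Zariski dense in $W$.

Form a finite directed graph on $\mathcal W$, with an edge from $W$ to $W'$ for each move $T$ such that $T(W)=W'$. A path from $W$ to $W'$, possibly empty, induces a bijection $W\to W'$.

*Step 1: paths induce only finitely many bijections.* Fix $W\in\mathcal W$. Consider the affine bijections of the affine hull of $W$ that map $W$ onto itself. They form a compact group, because $W$ is compact and contains an affine basis of its hull. Closed paths at $W$ give a submonoid $H$ of this group.

By Zariski density, we can choose an affine basis of the hull inside $Z\cap W$. Elements of $H$ map these basis points into $\mathcal E$, and the basis points are isolated in $\mathcal E$ by Lemma 6(a). Hence the identity is isolated in $H$, and therefore in $\overline H$. A closed submonoid of a compact group is a group. So $\overline H$ is a discrete compact group, and $H$ is finite.

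Cut an arbitrary path at its last visit to its initial vertex, pass the next edge, and repeat. This writes the path as at most $\#\mathcal W$ closed paths joined by single edges. Step 1 follows.

*Step 2: a dimension count.* Let $Y_0$ be the union of $\{\mathrm{id}\}$ and all sets $T(W')\cap W$, where $T$ is a move, $W'$ is any irreducible component of $Y$, $W\in\mathcal W$, and $T(W')\ne W$. Since $T(W')$ is irreducible of dimension at most $n$, it cannot properly contain $W$. Hence $\dim Y_0<n$.

Let $h\in Z\cap W$ with $W\in\mathcal W$, and follow a chain from Lemma 5 backwards from $h$. Suppose that we have reached $h_j\in W_j\in\mathcal W$ and that $h_j\notin Y_0$. Then $j\ge1$ and $h_j=T(h_{j-1})$ for a move $T$. Take a component $W_{j-1}$ of $Y$ containing $h_{j-1}$. Since $h_j\in T(W_{j-1})\cap W_j$ and $h_j\notin Y_0$, we have $T(W_{j-1})=W_j$. So $W_{j-1}\in\mathcal W$, and we have gone back along an edge of the graph.

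As $\mathrm{id}\in Y_0$, this process ends in $Y_0$. Thus $h$ is the image of a point of $Y_0\cap W'$, for some $W'\in\mathcal W$, under one of the bijections of Step 1. Therefore $Z\cap W$ lies in a finite union of algebraic sets of dimension less than $n$. This contradicts its Zariski density in $W$. ∎

## 5. Proof of Theorem 1 under (T)

We prove the following statement.

**Proposition 9.** *Assume the WSC and* (T). *There are finite sets $R\subset(0,\infty)$ and $P'\subset\mathbb R^d$ such that every $h\in Z$ has $r_h\in R$ and maps some point of $P'$ into $P'$.*

This places $Z$ in a finite union of compact algebraic sets
$$\{x\mapsto Lx+t:\ L^{\mathsf T}L=r^2I,\ Lq+t=p\},\qquad r\in R,\quad p,q\in P'.$$
Proposition 8 and Theorem 3 then give Theorem 1 under (T).

### Truncating translations

For a word $w$ of length $n$,
$$f_w(0)=\sum_{l=1}^nL_{w_1\cdots w_{l-1}}t_{w_l},\qquad f_w^{-1}(0)=-\sum_{l=1}^nL_{w_l\cdots w_n}^{-1}t_{w_l}.\tag{3}$$

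Choose a basis $e_1,\dots,e_q$ of the $K(\rho)$-vector space spanned by the coordinates of the $t_i$. After clearing denominators, all these coordinates lie in $\sum_jK[\rho]e_j$. Let $X_0$ be the set of vectors whose coordinates all lie in $\sum_jKe_j$. Since $\rho$ is transcendental over $K$, the sum
$$X=\bigoplus_{k\in\mathbb Z}\rho^kX_0$$
is direct. We call $\rho^kX_0$ the part of degree $k$. Each $t_i$ lies in $X$ and involves only degrees between $0$ and some constant $D$.

Put $n_u=\sum_l n_{u_l}$ and $n^*=\max n_i$. Since $Q_iX_0=X_0$, the map $L_u$ shifts degrees by $n_u$. Let $\pi_k:X\to X$ keep the parts of degree less than $k$. Then $\pi_kL_u=L_u\pi_{k-n_u}$.

**Lemma 10.** *There is a finite set $P\subset\mathbb R^d$ such that*
$$f_u^{-1}\big(\pi_kf_{uu'}(0)\big)\in P$$
*for all words $u,u'$ and all integers $k$ with $|k-n_u|\le n^*$.*

*Proof.* Put $j=k-n_u$. From $f_u(y)=L_u(y-f_u^{-1}(0))$ we obtain
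$$f_u^{-1}\big(\pi_kf_{uu'}(0)\big)=\pi_jf_{u'}(0)+(\mathrm{id}-\pi_j)f_u^{-1}(0).$$
By (3), the first summand depends only on $j$ and the first $n^*$ letters of $u'$. The second depends only on $j$ and the last $D+n^*$ letters of $u$. So there are finitely many possible values. ∎

Let $R_0$ be the finite set consisting of $1$ and all quotients of two nonzero distances between points of $P$.

### Proof of Proposition 9

All bounds and finite sets below depend only on $F$. Let $h=f_u^{-1}f_v\in Z$. Since $Z=Z^{-1}$, and $R$ can be closed under inversion, we may assume $n_u\le n_v$.

Choose extensions $w=uu'$ and $z=vv'$ with $f_w=f_z$. Comparing linear parts gives $n_w=n_z$, by transcendence of $\rho$. Put
$$y_k=\pi_kf_w(0)=\pi_kf_z(0).$$
For $0\le k\le n_w$, let $w(k)$ and $z(k)$ be the shortest prefixes of $w$ and $z$ with $n_{w(k)}\ge k$ and $n_{z(k)}\ge k$. Put $g_k=f_{w(k)}^{-1}f_{z(k)}$. By Lemma 10, both $f_{w(k)}^{-1}$ and $f_{z(k)}^{-1}$ send $y_k$ and $y_{k+1}$ into $P$. In particular, $g_k$ maps a point of $P$ into $P$.

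Call $k$ *active* if $k=0$ or $y_{k+1}\ne y_k$. In the first case $g_k=\mathrm{id}$. In the second, $g_k$ maps two distinct points of $P$ into $P$. Hence
$$r_{g_k}\in R_0\quad\text{for every active }k.\tag{4}$$
From now on, let $k$ be the largest active index with $k\le n_v$.

**Case 1: $k\ge n_u$.** Then $w(k)=u\xi$ and $v=z(k)\eta$ for some words $\xi,\eta$, and $h=f_\xi g_kf_\eta$. By (4) and $r_h>\tau$, the product $r_\xi r_\eta$ is bounded below. So $\xi$ and $\eta$ have bounded length. Thus $r_h$ lies in a fixed finite set, and $h$ maps a point of $f_\eta^{-1}(P)$ into $f_\xi(P)$. Take $P'$ to be the union of $P$ and these finitely many images of $P$.

**Case 2: $k<n_u$.** Write $u=w(k)\xi$ and $v=z(k)\eta$. By the choice of $k$,
$$y_{k+1}=y_{k+2}=\dots=y_{n_v+1}=:y.$$
Let $u''$ be any prefix of $u$ that extends $w(k)$. Lemma 10, applied with the index $n_{u''}+1$, gives $f_{u''}^{-1}(y)\in P$. The same holds for prefixes of $v$ that extend $z(k)$. In particular, $h$ maps $f_v^{-1}(y)\in P$ to $f_u^{-1}(y)\in P$.

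It remains to control the ratio
$$r_h=r_{g_k}\,r_\eta/r_\xi .$$
By (4), the quotient $r_\eta/r_\xi$ lies in a fixed compact subset of $(0,\infty)$. We must show that it lies in a fixed finite set. If $\xi$ or $\eta$ has length less than $\#P$, then both have bounded length and we are done. So assume that both have length at least $\#P$.

Consider the graph on $P$ with an edge labelled $i$ from $p$ to $f_i^{-1}(p)$ whenever the latter is in $P$. The points $f_{u''}^{-1}(y)$ trace a path labelled $\xi$. In the same way we get a path labelled $\eta$. Erasing simple cycles from these paths gives
$$r_\xi=r_{\xi_0}\prod_{\gamma}r_\gamma,\qquad r_\eta=r_{\eta_0}\prod_{\gamma'}r_{\gamma'},\qquad |\xi_0|,|\eta_0|<\#P.\tag{5}$$
Both products are nonempty. Each $\gamma$ labels a cycle of length at most $\#P$ based at a vertex of the first path. Each $\gamma'$ does so for the second path.

*Claim: $\theta=\log r_\gamma/\log r_{\gamma'}$ is rational for all $\gamma,\gamma'$ in* (5).

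Let $\gamma$ be based at $f_{u''}^{-1}(y)$, where $u=u''u'''$. The map $\phi=f_{u''}f_\gamma f_{u''}^{-1}$ fixes $y$ and has ratio $r_\gamma$. For every $a\ge0$,
$$\phi^af_u=f_{u''\gamma^au'''}\in S.$$
Likewise there is a similitude $\psi$ of ratio $r_{\gamma'}$ that fixes $y$ and satisfies $\psi^bf_v\in S$ for all $b\ge0$. Hence
$$f_u^{-1}\phi^{-a}\psi^bf_v\in\mathcal E\qquad(a,b\ge0).\tag{6}$$

Suppose that $\theta$ is irrational. Choose positive integers $a_1<a_2<\cdots$ such that, with $b_l=\lfloor a_l\theta\rfloor$, the triples $(a_l\theta-b_l,\,O_\phi^{a_l},\,O_\psi^{b_l})$ converge. Put $a=a_{l+1}-a_l$ and $b=b_{l+1}-b_l$. As $l\to\infty$,
$$0\neq b-a\theta\to0,\qquad O_\phi^a\to I,\qquad O_\psi^b\to I.$$
The map $\phi^{-a}\psi^b$ fixes $y$ and has ratio $r_{\gamma'}^{\,b-a\theta}\ne1$. So it tends to $\mathrm{id}$ without being equal to it. By (6), $h$ is not isolated in $\mathcal E$. This contradicts Lemma 6(a) and proves the claim.

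Fix one cycle label $\gamma_0$ in (5). Let $\Delta$ be the multiplicative group generated by those ratios of words of length at most $\#P$ whose logarithms are rational multiples of $\log r_{\gamma_0}$. This group is cyclic, so it meets each compact subset of $(0,\infty)$ in a finite set. Only finitely many groups $\Delta$ can arise.

By the claim, and because both products in (5) are nonempty, $\Delta$ contains every $r_\gamma$ and every $r_{\gamma'}$. Thus $r_\eta/r_\xi$ lies in one of finitely many cosets $(r_{\eta_0}/r_{\xi_0})\Delta$, and also in a fixed compact set. So it lies in a fixed finite set. ∎

## 6. Proof of Theorem 1 under (D)

By Theorem 3 it suffices to show that $Z$ is finite. When all $c(\lambda)$ vanish, the argument is a matrix version of the boundedness argument behind [Me]. For conjugates on the unit circle we add a counting step.

Suppose that $Z$ is infinite. Let $Z_n$ be the set of elements reachable by a chain as in Lemma 5 with at most $n$ moves. These finite sets exhaust $Z$. If $Z_{n+1}=Z_n$, the sequence would be constant from then on. Hence
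$$\#Z_n>n\quad\text{for all }n.\tag{7}$$

### Two expansions

Let $G$ be the discrete group generated by the $L_i$. Only finitely many elements of $G$ have ratio in a given compact subset of $(0,\infty)$. So $\{L_h:h\in Z\}$ is finite, and so is $G_0=\{L\in G:r_1<r_L\le1\}$. Every element of $G$ has a unique form $L_1^kL$ with $k\in\mathbb Z$ and $L\in G_0$. Call a vector $\pm L_1^kLt_i$, with $L\in G_0$, a *term of level $k$*.

Write $h\in Z_n$ as $f_u^{-1}f_v$ with $|u|,|v|\le n$, and take long words $u',v'$ with $f_{uu'}=f_{vv'}$. Then $hf_v^{-1}=f_u^{-1}$ and $hf_{v'}=f_{u'}$, so
$$h(0)=f_u^{-1}(0)-L_hf_v^{-1}(0),\tag{8}$$
$$h(0)=f_{u'}(0)-L_hf_{v'}(0).\tag{9}$$
Below, $C$ denotes constants independent of $h$, $n$ and the integer $j$ introduced next. By (3), both right-hand sides are sums of terms, with at most $C$ terms of each level. In (8) there are at most $2n$ terms, all of level at most $C$. In (9) all levels are at least $-C$.

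Given $j\ge1$, take $u',v'$ long enough to have prefixes $\xi,\eta\in\Lambda_{r_1^j}$, making one choice for each $h$. Call $(L_h,f_\xi,f_\eta)$ the *$j$-signature* of $h$. By (9), $h(0)$ equals $f_\xi(0)-L_hf_\eta(0)$ plus terms of level at least $j-C$. Therefore:

$(*)$ If $h,\tilde h$ have the same $j$-signature, then $h(0)-\tilde h(0)$ is a sum of terms of level at least $j-C$, with at most $C$ terms of each level.

By (D), we can choose $\sigma>s$ and $\kappa>r_1^{-2\sigma}$ such that $\kappa^{c(\lambda)}<\mathrm M(\lambda)$ for every algebraic eigenvalue $\lambda$ of $L_1$. By Lemma 6(c), there are $O(r_1^{-2\sigma j})$ possible $j$-signatures. From now on put $n=\lceil\kappa^j\rceil$.

### Coordinates

The matrix $L_1$ is diagonalizable over $\mathbb C$. Take a basis of linear functionals $\ell$ on $\mathbb C^d$ with $\ell L_1=\lambda\ell$. For each $\ell$, choose a basis of the $\mathbb Q(\lambda)$-span of the finitely many numbers $\ell(Lt_i)$, $L\in G_0$, in which their coordinates lie in $\mathbb Z[\lambda]$.

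Compose each $\ell$ with these coordinate functions. We obtain a finite, jointly injective family of additive maps $\chi$ on the additive group generated by the terms. Each $\chi$ belongs to an eigenvalue $\lambda$. It sends a term of level $k$ to $\lambda^k$ times an element of a fixed finite subset of $\mathbb Z[\lambda]$.

*Transcendental $\lambda$.* Here $\chi(h(0))$ is a uniquely determined Laurent polynomial in $\lambda$ with bounded integer coefficients. Its exponents are bounded above by (8) and below by (9). So it takes only finitely many values as $h$ ranges over $Z$.

*Algebraic $\lambda$.* On $\mathbb Q(\lambda)$ use one absolute value for each embedding into $\mathbb C$, and the absolute value $|x|_{\mathfrak p}=(N\mathfrak p)^{-\operatorname{ord}_{\mathfrak p}x}$ for each prime ideal $\mathfrak p$. The product formula and the height formula for the Mahler measure [BG, Chapter 1] give
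$$\prod_\nu|x|_\nu=1\quad(x\ne0),\qquad \prod_{|\lambda|_\nu<1}|\lambda|_\nu=\mathrm M(\lambda)^{-1}.$$
Let $h,\tilde h\in Z_n$ have the same $j$-signature, and put $\delta=\chi(h(0)-\tilde h(0))$. We bound $\delta$ at every $\nu$.

- If $|\lambda|_\nu<1$, then $|\delta|_\nu\le C|\lambda|_\nu^j$ by $(*)$.
- If $|\lambda|_\nu>1$, then $|\delta|_\nu\le C$ by (8).
- At the $c(\lambda)$ embeddings with $|\lambda|_\nu=1$, we have $|\delta|_\nu\le Cn$ by (8).
- At all remaining $\nu$ we have $|\delta|_\nu\le1$, since $\delta\in\mathbb Z[\lambda,\lambda^{-1}]$.

The first three cases involve only finitely many $\nu$. Hence
$$\prod_\nu|\delta|_\nu\le C\big(\kappa^{c(\lambda)}/\mathrm M(\lambda)\big)^j.$$
For large $j$ this is less than $1$, which forces $\delta=0$.

### Conclusion

For large $j$, an element of $Z_n$ is determined by its $j$-signature together with its coordinates belonging to transcendental eigenvalues. The latter range over a fixed finite set. By (7),
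$$\kappa^j<\#Z_n=O(r_1^{-2\sigma j}).$$
This contradicts $\kappa>r_1^{-2\sigma}$. So $Z$ is finite, and Theorem 1 is proved. ∎

## 7. Proofs of the corollaries

**Corollary 2.**

(1) Let $K$ be the field generated by the entries of the $Q_i$. It is countable, so only countably many $\rho$ are algebraic over it. For all other $\rho$, condition (T) holds.

(2) Let $K_0$ be the field generated by the entries of the $O_i$. Let $\Gamma\cong\mathbb Z^k$ be the multiplicative group generated by the algebraically independent numbers. The homomorphism $-\log:\Gamma\to\mathbb R$ is positive on every $r_i$. Rational approximation and rescaling give a surjective homomorphism $\deg:\Gamma\to\mathbb Z$ that is positive on every $r_i$.

Choose $\rho\in\Gamma$ with $\deg\rho=1$, and put $K=K_0(\ker\deg)$. The field $K$ is generated over $K_0$ by $k-1$ elements, whereas $K(\rho)$ has transcendence degree $k$ over $K_0$. So $\rho$ is transcendental over $K$, and (T) holds with $n_i=\deg r_i$.

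(3) The $L_i$ generate a discrete group. Each eigenvalue $\lambda$ of $L_1$ is a positive power of $r$ times a root of unity. So $\lambda$ is transcendental or $c(\lambda)=0$, and (D) holds. For the last assertion, suppose that $r\in(0,1)$ has a conjugate $\zeta$ with $|\zeta|=1$. Then $\bar\zeta=1/\zeta$ is also a conjugate. So the minimal polynomial of $r$ is reciprocal, of even degree at least four.

(4) The group is again discrete. Each eigenvalue $\lambda$ of $L_1$ has the same height $H$ as the common ratio $r$. Since $r^{-s}\le m$,
$$\mathrm M(\lambda)=H^{\deg\lambda}>m^{2\deg\lambda}\ge r^{-2s\,c(\lambda)}.$$
So (D) holds. The last assertion is Northcott's theorem: there are finitely many algebraic numbers of bounded degree and height [BG]. ∎

**Corollary 4.** If $s<1$ and $A$ is not contained in a hyperplane, then $\mathcal H^s(A)>0$ is equivalent to the WSC [FF, Corollary 3.2]. The WSC implies the GFTC by Theorem 1. The GFTC gives the representation by Theorem 3. Finally, an attractor of a finite graph-directed system of similitudes with the OSC has positive Hausdorff measure in its dimension, whether or not the graph is strongly connected [MW]. ∎
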